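# The critical exponent for semilinear wave equations with non-effective structural damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical exponent of $u_{tt}-\Delta u+(-\Delta)^\theta u_t=|u|^p$ on $\mathbb R^n$ for every $n\ge2$ and every $\theta\in(\frac12,1]$, without symmetry assumptions. It is the minimum of the Strauss exponent and $\frac{2(2\theta n+1)}{(2\theta+1)(n-1)}$. We also decide the critical case. In contrast with the undamped equation, small solutions are global at the Strauss exponent itself.

## 1. Introduction

Let $n\ge2$, $\frac12<\theta\le1$, $p>1$, and let $f,g\in C_c^\infty(\mathbb R^n)$ be real. Consider
$$u_{tt}-\Delta u+(-\Delta)^\theta u_t=|u|^p,\qquad (u,u_t)|_{t=0}=\varepsilon(f,g).\tag{1}$$
The case $\theta=1$ is the strongly damped, or viscoelastic, wave equation. Let $p_S$ be the Strauss exponent, the positive root of $(n-1)p^2-(n+1)p-2=0$, and put
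$$p_*=\frac{2(2\theta n+1)}{(2\theta+1)(n-1)}.$$

**Theorem.**

**(A)** *If $p>p_*$ or $p\ge p_S$, the solution of (1) is global for all sufficiently small $\varepsilon>0$.*

**(B)** *Let $1<p\le p_*$ and $p<p_S$. Suppose that $(f,g)\ne(0,0)$ and $\int g\ge0$. Then the solution blows up in finite time for all sufficiently small $\varepsilon>0$. If $(n-2)p<n$, which is automatic for $n\le4$, it blows up for every $\varepsilon>0$.*

Every $p>1$ falls under exactly one of (A) and (B). The critical exponent is therefore
$$p_c(n,\theta)=\min\{p_*,p_S\}.$$
For $\theta=1$ it is $10/3$ if $n=2$, $7/3$ if $n=3$, and $p_S$ if $n\ge4$.

### Previous results

D'Abbicco and Reissig [2] found the critical exponent for $\theta\le\frac12$. For $\theta\in(\frac12,1]$ they proved global existence for $p>1+\frac{1+2\theta}{n-1}$, under further restrictions on $p$ and $n$. The test function method gives blow-up for $p\le1+\frac2{n-1}$; see Dao and Reissig [3]. The problem of closing this gap is recorded as open in [4].

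For $\theta=1$ there was substantial progress in 2026. The preprint [5] identifies $p_S$ as the critical exponent for compactly supported *radial* data when $n\ge4$. Its introduction reports two other 2026 papers, numbered 4 and 8 there. The first proves $p_c(3,1)=7/3$, with blow-up at $p=7/3$ for suitable data. The second gives global existence results that include $p>7/3$ for $n=3$ and $p>2$ for $n=4$.

### What is new

1. For $\frac12<\theta<1$, the critical exponent is determined in every dimension $n\ge2$.
2. For $\theta=1$ and $n\ge4$, radial symmetry is removed from both global existence and blow-up.
3. The case $p=p_c$ is decided for all $n$ and $\theta$, again without symmetry.

I have not been able to consult the full texts of [5] and the two papers it reports. I claim no priority for $\theta=1$ with $n\le3$ or with radial data, nor for the easy range $p>p_*$ in (A).

### Method

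The starting point is Chen and Ikehata's analysis of the Moore–Gibson–Thompson equation [1]. They keep both the oscillation and the diffusion in the low-frequency propagator, and show that a nonzero mass of the data forces a sharp lower bound on the solution. Proposition 6 below is a nonlinear $L^p$ version of that lower bound, in which the accumulated mass of $|u|^p$ replaces the mass of the data. Iterating it proves (B).

For (A), we transfer the weighted Strichartz estimate of Georgiev, Lindblad and Sogge [6] to the damped propagator. At the endpoint we lose logarithms, and the diffusion allows us to absorb them.

### Quoted results

**(T)** (Tataru [7]; see also [8].) On hyperbolic space $\mathbb H^n$ let $P=(-\Delta_{\mathbb H}-(n-1)^2/4)^{1/2}$. For $2<q<\infty$, $\delta=\frac12-\frac1q$ and $\tau>0$,
$$\Big\|\frac{\sin\tau P}{P}G\Big\|_{L^q}\lesssim\frac{(1+\tau)^{2/q}}{(\sinh\tau)^{(n-1)\delta}}\big\|(1-\Delta_{\mathbb H})^{((n+1)\delta-1)/2}G\big\|_{L^{q'}}.$$
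If $(n+1)\delta<1$, the last norm is $\lesssim\|G\|_{L^{q'}}$, because the heat semigroup is an $L^{q'}$ contraction.

**(CK)** (Christ and Kiselev [9].) Let $S:L^a\to L^b$ be bounded and linear, with $1\le a<b<\infty$, and let $(Y_j)$ be a countable nested family of measurable sets. Then $\|\sup_j|S(F1_{Y_j})|\|_{L^b}\le C_{a,b}\|S\|\|F\|_{L^a}$.

**(GS)** (Gidas and Spruck [10].) If $n\ge3$ and $1<p<\frac{n+2}{n-2}$, every nonnegative $C^2$ solution of $-\Delta U=U^p$ on $\mathbb R^n$ is zero.

### Notation

Put
$$\alpha=2\theta,\quad \sigma=\alpha-1\in(0,1],\quad m=n-1,\quad A=(-\Delta)^\theta,\quad e_0=\alpha n+1-\tfrac12(\alpha+1)mp .$$
Then $e_0\ge0$ if and only if $p\le p_*$. We also have
$$\tfrac{n+1}m<p_*<\tfrac{2n}m,\qquad \tfrac{n+1}m<p_S<\tfrac{n+3}m.$$

Write $z=(t,x)$, $|z|=|t|+|x|$ and $\langle\cdot\rangle=1+|\cdot|$. Let $B(z_0,L)=\{z:t\ge0,\ |z-z_0|\le L\}$ and $Q_R=B(0,R)$. Functions of $z$ are extended by zero to $t<0$. The symbols $*$ and $\|\cdot\|_q$ refer to space-time, and $*_x$ is spatial convolution. The exponent $N$ may be taken arbitrarily large.

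## 2. Linear estimates

Let $r=|\xi|$. Define $K$ by
$$\hat K_{tt}+r^\alpha\hat K_t+r^2\hat K=0,\qquad \hat K(0)=0,\quad \hat K_t(0)=1,$$
and put $K^0=\partial_tK+AK$. Equation (1) is understood as
$$u=u^{\rm lin}+K*|u|^p,\qquad u^{\rm lin}=\varepsilon(K^0*_xf+K*_xg).\tag{2}$$
Let $W$ be the undamped kernel, $\hat W=\sin(tr)/r$.

Choose $\psi\in C_c^\infty((\frac12,2))$ with $\sum_{\lambda\in2^{\mathbb Z}}\psi(r/\lambda)=1$. Put $\hat K_\lambda=\psi(r/\lambda)\hat K$, $K_{\rm lo}=\sum_{\lambda<1}K_\lambda$ and $K_{\rm hi}=K-K_{\rm lo}$. We use the same notation for other functions.

For $r\le1$ the characteristic roots are $\zeta_\pm=-\frac12r^\alpha\pm irv(r)$, where $v=(1-r^{2\sigma}/4)^{1/2}$. They satisfy
$$|(r\partial_r)^j(\zeta_\pm\mp ir)|\lesssim r^\alpha\qquad(j\ge0).\tag{3}$$
Hence $\hat K=\sum_\pm\pm\frac{e^{\pm itr}}{2ir}a_\pm$, where $a_\pm=v^{-1}e^{t(\zeta_\pm\mp ir)}$ obeys
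$$|\partial_t^l(r\partial_r)^ja_\pm|\lesssim r^{l\alpha}e^{-tr^\alpha/4},\qquad |(r\partial_r)^j(a_\pm-1)|\lesssim r^\sigma(1+tr).\tag{4}$$

For smooth $\varphi$ supported in a fixed compact subset of $(0,\infty)$ we have the standard bound
$$\Big|\int e^{ix\cdot\xi\pm it|\xi|}\varphi(|\xi|)\,d\xi\Big|\le C\langle z\rangle^{-m/2}\langle t-|x|\rangle^{-N},\tag{5}$$
with $C$ controlled by finitely many derivatives of $\varphi$. It follows by writing the Fourier transform of the sphere as a sum of $e^{\pm i|x|}$ times symbols of order $-m/2$, and integrating by parts in $r$. Rescaling gives
$$|K_\lambda|+|K^0_\lambda|\lesssim\lambda^m\langle\lambda z\rangle^{-m/2}\langle\lambda(t-|x|)\rangle^{-N}e^{-ct\lambda^\alpha}\qquad(\lambda<1).\tag{6}$$
For $s<n$ and $\lambda<1$, integration first in $x$ and then in $t$ gives
$$\int\langle\lambda z\rangle^{-s}\langle\lambda(t-|x|)\rangle^{-N}e^{-ct\lambda^\alpha}dz\lesssim\lambda^{-n-1}\int_0^\infty\langle\tau\rangle^{m-s}e^{-c\tau\lambda^\sigma}d\tau\lesssim\lambda^{-n-1-\sigma(n-s)}.\tag{7}$$

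For large $r$ the roots are real, with $\zeta_1\sim-r^{2-\alpha}$, $\zeta_2\sim-r^\alpha$ and $|(r\partial_r)^j\zeta_i|\lesssim|\zeta_i|$. There $\hat K=(e^{t\zeta_1}-e^{t\zeta_2})/(\zeta_1-\zeta_2)$. For $r$ in a compact subset of $(0,\infty)$, the companion matrix of the ODE is smooth in $r$ and has its spectrum in the open left half-plane. So $\hat K$ and its derivatives decay exponentially there. Consequently
$$|K_\lambda|+\lambda^{-1}|\nabla K_\lambda|+\lambda^{-\alpha}|K_\lambda^0|\lesssim\lambda^{n-\alpha}\langle\lambda x\rangle^{-N}e^{-ct\lambda^{2-\alpha}}\qquad(\lambda\ge1).\tag{8}$$

**Lemma 1.**

(a) *$\langle z\rangle^NK_{\rm hi}$ and $\nabla K_{\rm hi}$ belong to $L^1$, and $|u^{\rm lin}_{\rm hi}|+|\nabla u^{\rm lin}_{\rm hi}|\lesssim\varepsilon\langle z\rangle^{-N}$.*

(b) *For $t\le T$, we have $|K|\le C_T|x|^{-m}\langle x\rangle^{-1-\alpha}$ and $|u^{\rm lin}|\le C_T\varepsilon\langle x\rangle^{-n-\alpha}$.*

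(c) *$K_{\rm lo},K^0_{\rm lo}\in L^p$ for $p_*<p\le\infty$.*

(d) *Fix $c_1>1$. For $|x|\ge\max(c_1t,1)$, we have $|K|\lesssim|x|^{-m-\sigma}$ and $|K^0|\lesssim|x|^{-m}$.*

(e) *If $\delta=\frac12-\frac1q\in(0,\frac1{n+1})$ and $L\ge1$, then $\|(K1_{t\le L})*F\|_q\lesssim L^{2-2(n+1)\delta}\|F\|_{q'}$.*

*Proof.* (a) Sum (8), and use that the data are Schwartz functions.

(b) By (8), $|K_{\rm hi}|\lesssim|x|^{-m}\langle x\rangle^{-N}$. The symbols $\hat K-t$ and $\hat K^0-1$ are entire functions of $(r^\alpha,r^2)$ that vanish at the origin. Their dyadic pieces with $\lambda<1$ therefore have kernels bounded by $C_T\lambda^{n+\alpha}\langle\lambda x\rangle^{-N}$. These bounds sum to $C_T\langle x\rangle^{-n-\alpha}$.

(c) Both kernels are bounded, by (6). For $p_*<p<2n/m$, (6) and (7) give $\|K_\lambda\|_p^p+\|K^0_\lambda\|_p^p\lesssim\lambda^{-e_0}$, and $e_0<0$. Sum in $\lambda$ and interpolate with $L^\infty$.

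(d) The high frequencies contribute $O(|x|^{-N})$. The bound for $K^0_{\rm lo}$ follows from (6). In the stated region, (4) and (5) give $|K_\lambda-W_\lambda|\lesssim\lambda^{m+\sigma}\langle\lambda x\rangle^{-N}$ for $\lambda<1$. This sums to $O(|x|^{-m-\sigma})$. Finally, $W_{\rm lo}(t)$ is the convolution of $W(t)$ with a fixed Schwartz function. Since $W(t)$ is supported in $|x|\le t$ and $|\hat W|\le t$, we have $W_{\rm lo}=O(|x|^{-N})$ in this region.

(e) Interpolating the $L^1\to L^\infty$ and $L^2\to L^2$ bounds gives
$$\|K_{\rm lo}(t)*_x\|_{L^{q'}\to L^q}\lesssim\sum_\lambda\big(\lambda^m\langle\lambda t\rangle^{-m/2}\big)^{2\delta}\min(t,\lambda^{-1})^{1-2\delta}\lesssim t^{1-2n\delta}.$$
The $L^{q/2}(0,L)$ norm of the right side is $CL^{2-2(n+1)\delta}$. Apply Young's inequality in $t$. For $\lambda\ge1$, (8) gives $\|K_\lambda\|_{q/2}\lesssim\lambda^{2(n+2-\alpha)\delta-2}$, which is summable. Apply Young's inequality in $z$. ∎

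By (b) and the contraction principle, (2) has a maximal solution $u\in C([0,T_{\max});L^1\cap L^\infty)$. It is unique among solutions that are bounded on compact time intervals. If $T_{\max}<\infty$, then $\|u(t)\|_{L^\infty}$ is unbounded; this is what blow-up means.

Convolution with the majorant of $K$ in (b) maps $\langle x\rangle^{-n-\alpha}$ to at most a constant multiple of itself. Iterating (2), with $|u|^{p-1}$ regarded as a bounded coefficient, therefore gives
$$|u(t,x)|\le C_T\langle x\rangle^{-n-\alpha}\qquad(t\le T<T_{\max}).\tag{9}$$

## 3. Global existence

### 3.1. The case $p>p_*$

Let $X=L^p\cap L^\infty$ on $[0,\infty)\times\mathbb R^n$. Lemma 1(a),(c) give
$$\|u^{\rm lin}\|_X\lesssim\varepsilon,\qquad\|K*F\|_X\lesssim\|F\|_1+\|F\|_X.$$
For $F=|u|^p-|\tilde u|^p$, the last expression is $\lesssim(\|u\|_X+\|\tilde u\|_X)^{p-1}\|u-\tilde u\|_X$. So for small $\varepsilon$ the contraction principle gives a bounded global solution.

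### 3.2. The case $p\ge p_S$

In this subsection put
$$q=p_S+1,\qquad\delta=\tfrac12-\tfrac1q,\qquad\gamma=\tfrac m2-\tfrac nq,\qquad\rho(z)=\langle z\rangle\langle t-|x|\rangle .$$
The equation defining $p_S$ says that $p_S\gamma=1/q$. It follows that $0<2\gamma<1$ and $\gamma q'=p_S^{-2}<1$. We also have $(n+1)\delta<1$ and $\rho(z+z')\le\rho(z)\langle z'\rangle^2$.

Put $\eta=1/(4q)$. By (6), and (7) with $s=n-\frac14$,
$$\|\rho^\gamma\langle z\rangle^\eta K_\lambda\|_q^q\lesssim\lambda^{2n-1/4}\lambda^{-n-1-\sigma/4}=\lambda^{m-\alpha/4}\qquad(\lambda<1).$$
The same holds for $K^0_\lambda$. Hence
$$\rho^\gamma\langle z\rangle^\eta\big(|K_{\rm lo}|+|K^0_{\rm lo}|\big)\in L^q.\tag{10}$$
The factor $\langle z\rangle^\eta$ is the gain from the damping.

**Lemma 2.** *Let $R\ge2$ and $F\in C_c^\infty(\operatorname{int}Q_R)$. Put $w^*=\sup_{s\ge0}|W*(F1_{t\le s})|$. Then*
$$\|\rho^\gamma w^*\|_{L^q(t\le R)}\lesssim(\log R)^3\|\rho^{1/q}F\|_{q'}.$$

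*Proof.* The supremum may be taken over rational $s$, and $q'<q$. By (CK), it suffices to estimate $w=W*F$.

Suppose first that $F$ is supported in $t-|x|\ge1$. Then so is $w$. Following [7], write $z=e^\tau y$ with $y\in\mathbb H^n$, so that $e^{2\tau}=t^2-|x|^2$ and $dz=e^{(n+1)\tau}d\tau\,dy$. The functions $V=e^{m\tau/2}w$ and $G=e^{(m/2+2)\tau}F$ satisfy $V_{\tau\tau}+P^2V=G$, and $V=0$ for $\tau<0$. Moreover,
$$\|(t^2-|x|^2)^\gamma w\|_{L^q(t\le R)}\le\|e^{m\delta\tau}V\|_{L^q([0,\log R]\times\mathbb H^n)},$$
$$\|(t^2-|x|^2)^{1/q}F\|_{q'}=\|e^{m\delta\tau}G\|_{L^{q'}(d\tau\,dy)}.$$
Since $m\delta q/2<1$, the function $e^{m\delta\tau}(1+\tau)^{2/q}(\sinh\tau)^{-m\delta}$ has $L^{q/2}(0,\log R)$ norm $\lesssim(\log R)^2$. Duhamel's formula, (T) and Young's inequality give
$$\|(t^2-|x|^2)^\gamma w\|_{L^q(t\le R)}\lesssim(\log R)^2\|(t^2-|x|^2)^{1/q}F\|_{q'}.\tag{11}$$

In general, split $F$ by a smooth partition of unity into $O(\log R)$ pieces $F_d$, with $d=1,2,4,\ldots\lesssim R$. Here $F_1$ is supported in $|x|-t\le2$, and $F_d$ is supported in $d/2\le|x|-t\le2d$ for $d\ge2$. Put $\rho_d=(t+4d)^2-|x|^2$. The function $W*F_d$ is supported in $|x|-t\le2d$, where $\rho\lesssim\rho_d$. On the support of $F_d$ we have $\rho_d\lesssim\rho$. Apply (11) with $t+4d$ in place of $t$, and sum over $d$. ∎

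**Lemma 3.** *If $R\ge2$ and $F$ is supported in $Q_R$, then*
$$\|\rho^\gamma(K_{\rm lo}*F)\|_{L^q(Q_R)}\lesssim(\log R)^4\|\rho^{1/q}F\|_{q'}.$$

*Proof.* By density we may take $F$ as in Lemma 2. The kernels with $\lambda\le R^{-n-3}$ sum to $O(R^{-n-3})$ pointwise, so Hölder's inequality handles them. There are $O(\log R)$ other values $\lambda<1$. Fix one and put $h=1/\lambda$.

On the support of $\psi(r/\lambda)$ we have $\sin(hr)\ge\sin\frac12$, and
$$e^{\pm itr}=\frac{\sin((t+h)r)-e^{\mp ihr}\sin(tr)}{\sin(hr)}.$$
Together with (4), this gives, for $t\ge0$,
$$K_\lambda(t)=\Pi_0(t)*_xW(t)+\Pi_1(t)*_xW(t+h),$$
where
$$|\Pi_i(0,x)|+\int_0^\infty|\partial_t\Pi_i(t,x)|\,dt\lesssim\phi_\lambda(x):=\lambda^n\langle\lambda x\rangle^{-n-1}.$$
Insert this into $\int_0^tK_\lambda(t-s)*_xF(s)\,ds$. Integrate by parts in $s$, so that the derivative falls on $\Pi_i$. We obtain
$$|K_\lambda*F|(t,\cdot)\lesssim\phi_\lambda*_x\big(w^*(t,\cdot)+w^*(t+h,\cdot)\big).\tag{12}$$

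Let $\beta=\gamma q'<1$, $t'\in\{t,t+h\}$ and $L\ge h$. We claim that the mean of $\rho(t',\cdot)^{-\beta}$ over the spatial ball with centre $x$ and radius $L$ is
$$\lesssim(L+t'+|x|)^{-\beta}\big(L+|t'-|x||\big)^{-\beta}\lesssim\rho(t,x)^{-\beta}.$$
There are three cases.

- If $|x|\ge2L$, the first factor of $\rho$ is essentially constant on the ball. The second contributes at most $CL^{-1}\int_{|s-|x||\le L}|t'-s|^{-\beta}ds$.
- If $|x|\le2L$ and $t'\ge6L$, then $\rho\sim t'^2$ on the ball.
- Otherwise the mean is $\lesssim L^{-n}\int_0^{3L}s^{m-\beta}|t'-s|^{-\beta}ds\lesssim L^{-2\beta}$.

The claim follows, and it implies $\phi_\lambda*_x\rho(t',\cdot)^{-\beta}\lesssim\rho(t,\cdot)^{-\beta}$. By Hölder's inequality,
$$\big[\rho(t,\cdot)^\gamma\,(\phi_\lambda*_xw^*(t',\cdot))\big]^q\lesssim\phi_\lambda*_x(\rho^\gamma w^*)^q(t',\cdot).$$
Integrate over $Q_R$ and use (12). Lemma 2, with $2R^{n+3}$ in place of $R$, bounds the contribution of each $\lambda$ by $C(\log R)^3\|\rho^{1/q}F\|_{q'}$. ∎

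The next estimate charges the logarithmic loss to the position of the source, rather than to the time of observation.

**Proposition 4.** *Let $\Lambda(z)=\log(2+|z|)$ and $\kappa\ge0$. Then*
$$\|\rho^\gamma\Lambda^\kappa(K_{\rm lo}*F)\|_q\lesssim\|\rho^{1/q}\Lambda^{\kappa+6}F\|_{q'}.$$

*Proof.* For $j\ge1$ let $F_j$ be the restriction of $F$ to $2^{j-1}\le\langle z\rangle<2^j$. Put $R=2^j$ and $J=2(n+3)/\eta$. By Lemma 3,
$$\|\rho^\gamma\Lambda^\kappa(K_{\rm lo}*F_j)\|_{L^q(Q_{R^J})}\lesssim j^{\kappa+4}\|\rho^{1/q}F_j\|_{q'}.$$
Outside $Q_{R^J}$ we have $\Lambda^\kappa\lesssim R^{-n-3}\langle z\rangle^\eta$. By (10) and Minkowski's inequality, the norm over that region is
$$\lesssim R^{-n-3}R^{2\gamma+\eta}\|F_j\|_1\lesssim\|F_j\|_{q'}.$$
Thus $F_j$ contributes at most $Cj^{-2}\|\rho^{1/q}\Lambda^{\kappa+6}F\|_{q'}$. Sum over $j$. ∎

*Proof of (A) for $p\ge p_S$.* Take $\kappa=6/(p_S-1)$ and $\varpi=\rho^\gamma\Lambda^\kappa$. Then $\varpi^{p_S}=\rho^{1/q}\Lambda^{\kappa+6}$. Put
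$$\|u\|_X=\|u\|_\infty+\|\varpi u\|_q.$$
By (10) and Lemma 1(a), $\|u^{\rm lin}\|_X\lesssim\varepsilon$. Proposition 4 and the fact that $K_{\rm lo}\in L^q$ give
$$\|K_{\rm lo}*F\|_X\lesssim\|\varpi^{p_S}F\|_{q'}.$$
Since $\varpi(z+z')\lesssim\varpi(z)\langle z'\rangle^2$, Lemma 1(a) gives $\|K_{\rm hi}*F\|_X\lesssim\|F\|_X$.

Let $u,\tilde u$ lie in the unit ball of $X$, and put $F=|u|^p-|\tilde u|^p$. Then $|F|\lesssim(|u|+|\tilde u|)^{p_S-1}|u-\tilde u|$. Because $p_Sq'=q$, Hölder's inequality yields
$$\|K*F\|_X\lesssim(\|u\|_X+\|\tilde u\|_X)^{p_S-1}\|u-\tilde u\|_X.$$
For small $\varepsilon$, the contraction principle gives a bounded global solution. ∎

## 4. Blow-up

Assume the hypotheses of (B), and suppose that $u$ is global. Put
$$F=|u|^p,\qquad M(R)=\int_{Q_R}F,\qquad k=\frac2{p-1},\qquad a_*=\max(m-k,0).$$
The function $M$ is continuous and nondecreasing. It is positive for large $R$, since $u\not\equiv0$. From $p<(n+3)/m$ we get $a_*<m/2$. Also, $a_*<1$ if and only if $(n-2)p<n$.

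For $\phi\in C^2_c([0,\infty);H^2)$ we have
$$\iint F\phi+\varepsilon\int\big[g\phi+f(A\phi-\phi_t)\big]_{t=0}dx=\iint u\,\mathcal L^*\phi,\qquad\mathcal L^*=\partial_t^2-\Delta-A\partial_t.\tag{13}$$

### 4.1. An upper bound for the mass

Fix $\chi\in C_c^\infty((-2,2);[0,1])$ with $\chi=1$ on $[-1,1]$. The function $\Theta=(1+|x|^2)^{-(n+\alpha)/2}$ satisfies $|\Delta\Theta|+|A\Theta|\lesssim\Theta$; see [12, Lemma 2.1]. As in the usual test function method, take
$$\phi=\chi\Big(\frac{t-t_0}L\Big)^{2p'}\Theta\Big(\frac{x-x_0}L\Big),\qquad L\ge1.$$
Then $|\mathcal L^*\phi|\lesssim L^{-2}\chi^{2p'-2}\Theta$. So (13) and Hölder's inequality give
$$\iint F\phi\lesssim1+L^{-2+(n+1)/p'}\Big(\iint F\phi\Big)^{1/p}.$$
Since $n+1-2p'=m-k$, we obtain, uniformly in $z_0$,
$$\int_{B(z_0,L)}F\lesssim L^{a_*}\qquad(L\ge1).\tag{14}$$

### 4.2. Peaks

Fix $b\in(a_*,m/2)$, with $b<1$ if $a_*<1$. In analogy with Pólya peaks in function theory, call $R$ a *peak* if
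$$M(LR)\le L^bM(R)\qquad\text{for all }L\ge1.$$
By (14), for each $R\ge1$ the function $M(S)S^{-b}$ attains its maximum over $S\ge R$ at some point $R^\sharp$. This point is a peak, and
$$M(R)\ge R^s\ \text{ and }\ s\le b\quad\Longrightarrow\quad M(R^\sharp)\ge(R^\sharp)^s.\tag{15}$$

The following substitute for finite propagation speed is proved in Section 5.

**Proposition 5.** *Suppose that $a_*\ge1$ and that $\varepsilon$ is sufficiently small. For every compact set $E\subset\mathcal O:=\{|x|>t\ge0\}$, we have $\int_{RE}F=o(M(R))$ as $R\to\infty$ through peaks.*

This is the only place where smallness is needed. From now on we assume it when $a_*\ge1$.

### 4.3. The accumulated mass must radiate

**Proposition 6.** *There is $c>0$ such that, for all sufficiently large peaks $R$,*
$$M(5R^\alpha)-M(R^\alpha)\ge c\,R^{e_0}M(R)^p.\tag{16}$$

*Proof.* Suppose not. Write $T=R^\alpha$ and $\Omega=[T,2T]\times\{|x|\le3T\}$. Then, along a sequence of peaks $R\to\infty$,
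$$\|u\|_{L^p(\Omega)}=o\big(R^{e_0/p}M(R)\big).\tag{17}$$

*Step 1: adjoint waves.* Let $\varphi\in C_c^\infty((0,\infty))$, and let $d\omega$ be the normalized measure on $S^{n-1}$. For large $R$ put
$$\Psi_R(t,x)=\int_0^\infty\!\!\int_{S^{n-1}}e^{-t\zeta_+(r/R)}e^{irx\cdot\omega/R}\varphi(r)\,d\omega\,dr.$$
This is a Schwartz function of $x$, and $\mathcal L^*\Psi_R=0$. By (3), for $t\le2T$ the factor $e^{-t(\zeta_+(r/R)-ir/R)}$ and all its $r$-derivatives are uniformly bounded on $\operatorname{supp}\varphi$. So (5) gives, for $0\le t\le2T$,
$$|\Psi_R|+R|\partial_t\Psi_R|+R^\alpha|A\Psi_R|\lesssim\langle z/R\rangle^{-m/2}\langle(t-|x|)/R\rangle^{-N}.\tag{18}$$

Use $\phi_R=\chi(t/T)\Psi_R$ in (13). The function $\mathcal L^*\phi_R$ is supported in $T\le t\le2T$, and
$$|\mathcal L^*\phi_R|\lesssim(TR)^{-1}(R/T)^{m/2}\langle(t-|x|)/R\rangle^{-N}.$$
Therefore
$$\|\mathcal L^*\phi_R\|_{L^{p'}(\Omega)}\lesssim(TR)^{-1}(R/T)^{m/2}(T^nR)^{1/p'}=R^{-e_0/p}.$$
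For $t\le 2T$ and $|x|\ge3T$ we have $|t-|x||/R\gtrsim|x|^{1-1/\alpha}$. By (14), that region contributes $o(1)$ to the right side of (13). By (17), the whole right side is $o(M(R))$.

*Step 2: a limit measure.* Let $\mu_R$ be the image of $F\,dz/M(R)$ under $z\mapsto z/R$. Then $\mu_R(Q_1)=1$, and $\mu_R(Q_L)\le L^b$ for $L\ge1$. Pass to a subsequence that converges vaguely on $[0,\infty)\times\mathbb R^n$, with limit $\mu_\infty$. Put
$$\mu=\mu_\infty+\frac{\varepsilon\int g}{M(\infty)}\,\delta_0,$$
where the last term is zero if $M(\infty)=\infty$. Since $\int g\ge0$, the measure $\mu$ is positive. It satisfies $\mu(Q_1)\ge1$, and $\mu(Q_L)\lesssim L^b$ for $L\ge1$. If $a_*\ge1$, Proposition 5 shows that it is supported in $|x|\le t$.

Locally uniformly,
$$\phi_R(Rz)\to\Psi(z):=\int_{S^{n-1}}\hat\varphi(t-x\cdot\omega)\,d\omega,\qquad\hat\varphi(y)=\int e^{-iyr}\varphi(r)\,dr.$$
The data term in (13) tends to $\varepsilon\Psi(0)\int g$. Divide (13) by $M(R)$ and let $R\to\infty$. The tails are uniformly small, by (18) and $b<m/2$. We obtain
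$$\int\Psi\,d\mu=0\qquad\text{for every }\varphi\in C_c^\infty((0,\infty)).\tag{19}$$

*Step 3: no such measure exists.* Let $\nu$ be the image of $\mu\otimes d\omega$ under $(t,x,\omega)\mapsto t-x\cdot\omega$. Then $\nu([-1,1])\ge1$.

Let $L\ge1$ and $|z|\ge4L$, and consider the set $\{\omega:|t-x\cdot\omega|\le L\}$. If it is nonempty, then $|x|\ge|z|/4$, so it lies in a slab of width $O(L/|z|)$. Its measure is therefore $\lesssim(L/|z|)^{\min(1,m/2)}$. If moreover $|x|\le t$, it lies in the cap $1-\omega\cdot x/|x|\le L/|x|$, whose measure is $\lesssim(L/|z|)^{m/2}$.

Use the first bound if $a_*<1$, and the second if $a_*\ge1$. By the choice of $b$, dyadic summation gives
$$\nu([-L,L])\lesssim L^b\qquad(L\ge1).$$
Thus $\nu$ is tempered, and (19) says that $\hat\nu=0$ on $(0,\infty)$. Since $\nu$ is real, $\hat\nu$ is supported at the origin. So $\nu$ has a polynomial density.

If $a_*<1$, the polynomial is zero because $b<1$. If $a_*\ge1$, it is zero because $\nu$ is supported in $[0,\infty)$. Both cases contradict $\nu([-1,1])\ge1$. ∎

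### 4.4. Proof of (B)

Put
$$a=\limsup_{R\to\infty}\frac{\log M(R)}{\log R}\in[0,a_*],\qquad H(s)=e_0+(p-\alpha)s.$$
For each $s<a$, (15) gives arbitrarily large peaks with $M(R)\ge R^s$. Then (16) gives $\alpha a\ge e_0+ps$. Hence $H(a)\le0$.

On the other hand, $p\le p_*$ and $p<p_S$ give, respectively,
$$H(0)=e_0\ge0,\qquad H(m-k)=(\alpha-1)\Big(\frac{p+1}{p-1}-\frac{mp}2\Big)>0.$$
If $a>0$, then $a\in(0,m-k]$, and $H(a)>0$ because $H$ is affine. This is impossible. Hence $a=0$ and $e_0=0$, that is, $p=p_*$. In that case $m-k>0$, so $H(m-k)>0$ forces $p>\alpha$.

With $e_0=0$, (16) shows that $M(\infty)=\infty$. Choose a large peak $R_1$ with $M(R_1)>1$ and $cM(R_1)^{p-\alpha}\ge5^b$. Choose $s\in(0,b]$ with $M(R_1)\ge R_1^s$. If $R\ge R_1$ is a peak with $M(R)\ge R^s$, then
$$M(5R^\alpha)\ge cM(R)^p\ge5^bM(R)^\alpha\ge(5R^\alpha)^s.$$
By (15), $(5R^\alpha)^\sharp$ is another such peak. Iterating gives $a\ge s>0$, a contradiction. ∎

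## 5. Proof of Proposition 5

Here $a_*=m-k\ge1$, which together with $p<p_S$ forces $n\ge5$. In this section $q=p+1$.

### 5.1. Global solutions with small data tend to zero

Write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\mathbb R^n)$. Since $F\in C([0,\infty);L^2)$, linear energy theory gives $u\in C(H^1)\cap C^1(L^2)$ and
$$\mathcal E(t)+\int_0^t\|A^{1/2}u_t\|^2=\mathcal E(0),\qquad\mathcal E=\tfrac12\|u_t\|^2+\tfrac12\|\nabla u\|^2-\tfrac1q\int|u|^pu\,dx.$$

**Lemma 7.** *Every global solution satisfies $\int_0^\infty\|A^{1/2}u_t\|^2dt\le\mathcal E(0)$.*

*Proof.* We show that $\mathcal E\ge0$, by Levine's concavity argument [11]. Otherwise, after translating time, $\beta:=-2\mathcal E(0)>0$. For $0\le t\le T_0$ and $\tau>0$ put
$$J(t)=\|u\|^2+\int_0^t\|A^{1/2}u\|^2+(T_0-t)\|A^{1/2}u(0)\|^2+\beta(t+\tau)^2.$$
Then
$$J'=2(u,u_t)+2\int_0^t(A^{1/2}u,A^{1/2}u_t)+2\beta(t+\tau),$$
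and
$$J''=(q+2)\|u_t\|^2+(q-2)\|\nabla u\|^2-2q\mathcal E+2\beta\ge(q+2)\Big(\|u_t\|^2+\int_0^t\|A^{1/2}u_t\|^2+\beta\Big).$$
By the Cauchy–Schwarz inequality, $JJ''\ge\frac{q+2}4(J')^2$. So $J^{-(q-2)/4}$ is positive and concave on $[0,T_0]$. This forces $\frac{q-2}4T_0J'(0)<J(0)$. Choose $\tau$ with $\frac{q-2}4J'(0)>\|A^{1/2}u(0)\|^2$. Taking $T_0$ large gives a contradiction. ∎

**Lemma 8.** *If $\varepsilon$ is sufficiently small and $u$ is global, then $u(z)\to0$ as $|z|\to\infty$.*

*Proof.* We first prove a compactness claim. Let $u_j$ be global solutions with $\varepsilon_j\le1$, and let $t_j\ge1$. Suppose that
$$|u_j|\le1\ \text{ for }t\le t_j,\qquad\int_{t_j-1}^{t_j}\|A^{1/2}\partial_tu_j\|^2\to0.$$
We claim that $\|u_j(t_j)\|_{L^\infty}\to0$.

For $t\le t_j$ the functions $u_j(t)$ are uniformly Lipschitz. For the low frequencies this is Bernstein's inequality. For the high frequencies it follows from (2) and Lemma 1(a). By Sobolev's inequality, $u_j(t)-u_j(t_j)\to0$ in $L^{2n/(n-\alpha)}$, uniformly for $t\in[t_j-1,t_j]$. By the Lipschitz bound, the same holds in $L^\infty$.

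Take any points $x_j$. A subsequence of $u_j(t_j+t,x_j+x)$ converges, boundedly and locally uniformly on $[-1,0]\times\mathbb R^n$, to a bounded Lipschitz function $U(x)$. Passing to the limit in (13) gives $-\Delta U=|U|^p$, so $U\in C^2$.

At a minimum point of $U+\eta(1+|x|^2)^{1/2}$ we have $|U|^p\le n\eta$. Letting $\eta\to0$ shows that $\inf U=0$. Since $p<p_S<\frac{n+2}{n-2}$, (GS) gives $U=0$. This proves the claim.

Now suppose there were global solutions with $\varepsilon_j\to0$ whose $L^\infty$ norms reach $1$, for the first time at $t_j$. The local theory gives $t_j\ge1$ for large $j$. Their initial energies tend to zero, so Lemma 7 and the claim give a contradiction.

Thus $|u|<1$ when $\varepsilon$ is small. Apply Lemma 7 and the claim to this fixed solution, with any sequence $t_j\to\infty$. This gives $\|u(t)\|_{L^\infty}\to0$. Combine this with (9). ∎

### 5.2. A local inequality

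Put $s_0=k-(n+1)/q$. With $\delta=\frac12-\frac1q$, we have $(p-1)s_0=2-2(n+1)\delta>0$.

Fix $c_1\in(1,2)$. For $z_0=(t_0,x_0)$ and $\ell\ge1$, define the backward cone
$$\Gamma=\{(s,y):0\le s\le t_0+\ell,\ |y-x_0|\le c_1(t_0-s)+3\ell\}.$$
For $L=\ell,2\ell,4\ell,\dots$ let $\Gamma_L=\{z'\in\Gamma:L\le\ell+|z'-z_0|<2L\}$. We claim that
$$\ell^{s_0}\|u\|_{L^q(B(z_0,\ell))}\lesssim\ell^k\sup_{B(z_0,\ell)}|u^{\rm lin}|+\sup_L\big(L^{s_0}\|u\|_{L^q(\Gamma_L)}\big)^p+\ell^k\sum_LL^{-m-\sigma}\int_{B(z_0,L)}F.\tag{20}$$

To prove this, split $F$ in (2). By Lemma 1(e), the part supported on $\Gamma_L$ contributes at most $CL^{(p-1)s_0}\|u\|^p_{L^q(\Gamma_L)}$ to the $L^q(B(z_0,\ell))$ norm. Since $\sum_L(\ell/L)^{s_0}\lesssim1$, these parts give the second term.

Now let $z=(t,x)\in B(z_0,\ell)$ and $z'=(s,y)\notin\Gamma$, with $0\le s\le t$. Then $|x-y|\ge c_1(t-s)+\ell$. So Lemma 1(d) gives $|K(z-z')|\lesssim(\ell+|z'-z_0|)^{-m-\sigma}$. This gives the third term.

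By causality, (20) remains true with $u1_{t\le T}$ in place of $u$ in both $L^q$ norms.

### 5.3. Smallness outside the light cone

Fix $c\in(1,2)$ and take $c_1=(1+c)/2$. Let $r_0$ be large enough that the data are supported in $|x|\le r_0$. Put $D(z)=|x|-ct-r_0$ and
$$X_T(d)=\sup_{d'\ge d}\ \sup_{z_0}\ (d')^{s_0}\,\|u1_{t\le T}\|_{L^q(B(z_0,d')\cap\{D\ge d'\})}.$$

Let $d\ge10$ and $\ell=d/10$. The intersection of $\{D\ge d\}$ with a ball of radius $d$ is covered by $O(1)$ balls $B(z_0,\ell)$ with $D(z_0)\ge d$. We apply (20) to each of them.

On such a ball $D\ge d/2$. By Lemma 1(d), the first term of (20) is $\lesssim d^{k-m}\le d^{-\sigma}$. By (14), the third term is $\lesssim d^{-\sigma}$. On the cone $\Gamma$ we have
$$D(s,y)\ge d/2+(c-c_1)(t_0+\ell-s).$$
Hence $D\ge d':=\max(d/2,c_2L)$ on $\Gamma_L$, where $c_2>0$ depends only on $c$. The set $\Gamma_L$ is covered by $O_c(1)$ balls of radius $d'$. So the second term is $\lesssim X_T(d/2)^p$. Altogether,
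$$X_T(d)\le C_1X_T(d/2)^p+C_1d^{-\sigma}\qquad(d\ge10),\tag{21}$$
with $C_1$ independent of $T$ and $r_0$.

Choose $\eta>0$ with $C_1(2\eta)^{p-1}\le\frac14$. Then choose $d_0\ge10$ with $C_1d_0^{-\sigma}\le\eta/2$. By Lemma 8, we can take $r_0$ so large that the terms with $d_0/2\le d'\le d_0$ in the definition of $X_T$ are at most $\eta$, for every $T$. Then (21) shows that
$$X_T(d_0/2)\le2\eta\quad\Longrightarrow\quad X_T(d_0/2)\le\eta.$$
By (9) and $s_0+n/q<k<n$, the quantity $X_T(d_0/2)$ is finite and continuous in $T$. It vanishes at $T=0$. So it is at most $\eta$ for all $T$.

Now (21) gives $X_\infty(d)\le\frac14X_\infty(d/2)+C_1d^{-\sigma}$ for $d\ge d_0$. Since $\sigma\le1$, it follows that $X_\infty(d)\lesssim d^{-\sigma}$. The speed $c\in(1,2)$ was arbitrary. Therefore, for every compact $E\subset\mathcal O$ and all large $R$,
$$Y_R(E):=R^{s_0}\|u\|_{L^q(RE)}\lesssim_ER^{-\sigma}.\tag{22}$$

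### 5.4. Comparison with $M(R)$

Let $R$ be a large peak, and let $E\subset\mathcal O$ be compact. Choose $c_1\in(1,2)$ and $\eta>0$ such that $|x|\ge c_1t+5\eta$ on $E$. Cover $RE$ by $O_E(1)$ balls of radius $\ell=\eta R$ with centres in $RE$.

The corresponding cones $\Gamma$ lie in $RE'$, for a compact set $E'\subset\mathcal O$ independent of $R$. On the balls, $|u^{\rm lin}|\lesssim R^{-m}$. The peak property gives $\int_{B(z_0,L)}F\lesssim(L/R)^bM(R)$ for $L\ge\ell$. Since $M(R)\gtrsim1$, (20) and (22) yield
$$Y_R(E)\lesssim Y_R(E')^p+R^{-a_*}M(R)\lesssim R^{-\sigma(p-1)}Y_R(E')+R^{-a_*}M(R).$$
Apply this inequality to $E'$ in turn, and continue for $j$ steps, where $j\sigma(p-1)\ge a_*$. Using (22) at the last step, we get
$$Y_R(E)\lesssim R^{-a_*}M(R).$$
Finally, $(n+1)/q-ps_0=a_*$. So Hölder's inequality and (22) give
$$\int_{RE}F\lesssim R^{a_*}Y_R(E)^p\lesssim R^{-\sigma(p-1)}M(R).$$
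This proves Proposition 5 and completes the proof of the Theorem. ∎
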